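\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\pt}{\overline{\varphi}_\tau}
\newcommand{\vt}{\overline{v}_\tau}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\bf Maximization of the principal eigenvalue\\ with large drift}
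\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest principal Dirichlet eigenvalue of $-\Delta+v\cdot\nabla$ among the drifts with $|v|\le\tau$, as $\tau\to+\infty$. In every bounded $C^2$ domain it equals $\tau^2/4+\cc\tau/2+o(\tau)$, where $\cc$ is given by an extremal problem for subharmonic solutions of the eikonal equation. For smooth convex domains, in any dimension, we solve this problem by means of a quasilinear elliptic equation on the boundary. We obtain the limit of the optimal drift, the logarithmic profile of the eigenfunction, and a third term of order $\tau^{2/3}$ for the eigenvalue. The eigenfunction concentrates at a single point, which generically does not maximize the distance to the boundary. This disproves a conjecture of Hamel, Rossi and Russ. We also prove a Faber--Krahn inequality of sharp order for this eigenvalue. Balls are not optimal for large $\tau$, which answers a question of Hamel, Nadirashvili and Russ.
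\end{abstract}

\section{Introduction}\label{intro}

Let $n\ge2$. We write $\cO$ for the class of bounded connected open subsets of $\R^n$ with $C^2$ boundary, $\cK$ for the subclass of convex sets with $C^\infty$ boundary, and $\cK_+$ for the members of $\cK$ whose principal curvatures are all positive. Given $\Om\in\cO$, we call $d$ the distance to $\dO$ and $\nu$ the outward unit normal, and we put $\Om^\delta=\{x\in\Om: d(x)<\delta\}$. The volume of $\Om$ is $|\Om|$. Open balls are written $B_r(x)$, or $B_r$ if $x=0$.

For $v\in L^\infty(\Om,\R^n)$, let $\lambda_v$ be the principal eigenvalue of $-\Delta+v\cdot\nabla$ in $\Om$ with Dirichlet boundary condition (see \cite{BNV}). Our subject is
\[
\lb(\tau)=\lb(\Om,\tau):=\sup\big\{\lambda_v:\ \|v\|_\infty\le\tau\big\},\qquad\tau>0 .
\]
Hamel, Nadirashvili and Russ (\cite{HNRpreprint}, \cite[Section 6]{HNR}) proved that exactly one field $\vt$ attains the supremum. Its principal eigenfunction $\pt$, normalized by $\max\pt=1$, belongs to $C^2(\Om)$ and to $W^{2,p}(\Om)$ for all $p<\infty$. One has $\vt=\tau\nabla\pt/|\nabla\pt|$ a.e., so that
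\begin{equation}\label{evm}
\begin{cases}
-\Delta\pt+\tau|\nabla\pt|=\lb(\tau)\,\pt,\quad \pt>0&\text{in }\Om,\\
\pt=0&\text{on }\dO .
\end{cases}
\end{equation}

The effect of a large drift has been much studied when the field is fixed up to its amplitude; see for instance \cite{DEF,BHN,PZZ,GLZ}. Much is also known about the \emph{infimum} of $\lambda_v$ over $\|v\|_\infty\le\tau$. Among domains of given volume it is smallest for the ball \cite{HNRpreprint,HNR}. As $\tau\to+\infty$, Hamel, Rossi and Russ \cite{HRR} showed that its eigenfunction is equivalent to $1-e^{-\tau d}$, and that the maximum points approach those of $d$. For the supremum, it is known that $\vt=-\tau x/|x|$ in $B_R$, and constant fields give $\lb(\tau)>\tau^2/4$ in any domain \cite{HNRpreprint}. We know of no finer asymptotic result for general domains. Two questions were left open.
\begin{itemize}
\item In \cite[Section 1]{HRR} it is conjectured that $\pt\to0$ as $\tau\to+\infty$, locally uniformly outside the set where $d$ is maximal.
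\item The open problem of \cite[Section 1]{HNRpreprint} asks for the infimum of $\lb(\Om,\tau)$ among domains of given volume, and whether balls attain it.
\end{itemize}

We show that the conjecture is false and that balls are not optimal, and we describe what happens instead. The asymptotics of \eqref{evm} are governed by the following extremal problem. For $c\ge0$, let
\[
\cA_c(\Om):=\big\{w\in W^{1,\infty}(\Om):\ |\nabla w|=1\text{ a.e.},\ \ \Delta w\ge c\text{ in }\mathcal D'(\Om)\big\},
\]
and define
\[
\cc(\Om):=\sup\big\{c\ge0:\ \cA_c(\Om)\ne\emptyset\big\}.
\]
An \emph{extremal} of $\Om$ is a function $U\in\cA_{\cc(\Om)}(\Om)$ with $\min_{\ol\Om}U=0$. Our first result holds in every domain. Here and below, $x_\tau$ is any maximum point of $\pt$.

\begin{theorem}\label{thgeneral}
Let $\Om\in\cO$. Then $0<\cc(\Om)<+\infty$ and
\[
\lb(\tau)=\frac{\tau^2}4+\frac{\cc(\Om)}2\,\tau+o(\tau)\quad\text{as }\tau\to+\infty .
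\]
Every sequence $\tau\to+\infty$ has a subsequence along which, for some extremal $U$,
\[
-\frac2\tau\ln\pt\to U\ \text{ locally uniformly in }\Om,\qquad \frac{\vt}\tau\to-\nabla U\ \text{ in }L^2(\Om),\qquad U(x_\tau)\to0 .
\]
\end{theorem}

In convex domains the extremal problem reduces to an equation on the boundary. Let $\nabla_T$ and $\nabla_T^2$ be the gradient and the Hessian on $\dO$, and let $\II=\nabla_T\nu\ge0$ be the second fundamental form. For $\gamma\in C^2(\dO)$ with $|\nabla_T\gamma|<1$, set
\[
\sigma_\gamma=\sqrt{1-|\nabla_T\gamma|^2},\qquad A_\gamma=I+\frac{\nabla_T\gamma\otimes\nabla_T\gamma}{\sigma_\gamma^2},\qquad M_\gamma=\nabla_T^2\gamma+\sigma_\gamma\II,
\]
and $H[\gamma]=\Tr(A_\gamma M_\gamma)$. If a front moves outwards with unit speed and crosses each $y\in\dO$ at time $\gamma(y)$, then $H[\gamma](y)$ is the sum of its principal curvatures at the crossing. We look for a front for which this sum is constant, that is, for $(g,c)\in C^\infty(\dO)\times\R$ such that
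\begin{equation}\label{front}
H[g]=c\quad\text{and}\quad|\nabla_Tg|<1\qquad\text{on }\dO .
\end{equation}

\begin{theorem}\label{thconvex}
Let $\Om\in\cK$.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{front} has a solution. Necessarily $c=\cc(\Om)$, and $g$ is unique up to an additive constant. The domain has exactly one extremal, which for a suitable choice of that constant is
\[
U(x)=\max_{y\in\dO}\big(g(y)-|x-y|\big).
\]
It is convex, and it is smooth in $\ol{\Om^\delta}$ for some $\delta>0$. On $\dO$ one has $U=g$, $\partial_\nu U>0$ and $\Delta U=\cc(\Om)$.
\item[\rm(ii)] The function $U$ vanishes at exactly one point $x_\Om$, and $x_\Om\in\Om$.
\item[\rm(iii)] As $\tau\to+\infty$, $-\frac2\tau\ln\pt\to U$ locally uniformly in $\Om$, and $\nabla\pt/|\nabla\pt|\to-\nabla U$ at every point of $\Om$ where $U$ is differentiable. Moreover $x_\tau\to x_\Om$, and $\pt\to0$ uniformly outside any neighborhood of $x_\Om$.
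\end{enumerate}
\end{theorem}

The same equation gives the next term of the eigenvalue. Let $L$ be the linearization of $H$ at $g$. This is an elliptic operator without zero order term on the closed connected manifold $\dO$. Its kernel consists of the constants, and there is a unique probability measure $\mu$ on $\dO$ such that, for smooth $f$,
\begin{equation}\label{fredholm}
L\eta=f\ \text{ has a smooth solution}\iff\int_{\dO}f\,d\mu=0 .
\end{equation}
The density of $\mu$ is smooth and positive. Let $-a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and let $|D^2U|$ denote the Hilbert--Schmidt norm.

\begin{theorem}\label{ththree}
Let $\Om\in\cK$. As $\tau\to+\infty$,
\[
\lb(\tau)=\frac{\tau^2}4+\frac{\cc(\Om)}2\,\tau+a_1\Big(\frac\tau2\Big)^{2/3}\int_{\dO}\Big(\frac{|D^2U|}{\partial_\nu U}\Big)^{4/3}d\mu+o(\tau^{2/3}).
\]
\end{theorem}

By Theorem \ref{thconvex}, the conjecture of \cite{HRR} holds for $\Om\in\cK$ exactly when $x_\Om$ maximizes $d$. This is so for centrally symmetric domains, but it is exceptional.

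\begin{theorem}\label{thgeneric}
The set of $\Om\in\cK_+$ with $d(x_\Om)<\max_{\ol\Om}d$ is open and dense in $\cK_+$ for the $C^\infty$ topology.
\end{theorem}

We next let the domain vary. The following Faber--Krahn inequality is sharp up to a dimensional constant.

\begin{theorem}\label{thFK}
There is $C>0$, depending only on $n$, such that whenever $\tau m^{1/n}\ge1$,
\[
\frac1C\Big(\frac{\tau^{n-1}}m\Big)^{\frac2{2n-1}}\le\inf_{\Om\in\cO,\ |\Om|=m}\lb(\Om,\tau)-\frac{\tau^2}4\le C\Big(\frac{\tau^{n-1}}m\Big)^{\frac2{2n-1}} .
\]
Balls do not attain the infimum once $\tau m^{1/n}$ exceeds a constant depending only on $n$.
\end{theorem}

The upper bound comes from thin spherical shells. In the plane, the disk is beaten even by every other smooth convex domain, and $\cc(\Om)$ is given by an ordinary differential equation.

\begin{theorem}\label{thplane}
Let $n=2$ and let $\Om\in\cK$ have perimeter $P$ and curvature $\kappa$, viewed as a function of arclength. Then $\cc(\Om)$ is the least $c>0$ for which
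\begin{equation}\label{bike}
\alpha'=c\cos\alpha-\kappa
\end{equation}
has a $P$-periodic solution $\alpha:\R\to\R$. If $\Om$ is not a disk, then $2\pi/P<\cc(\Om)<\sqrt{\pi/|\Om|}$, and the disk $\Om^*$ of the same area satisfies $\lb(\Om,\tau)<\lb(\Om^*,\tau)$ for all large $\tau$.
\end{theorem}

Equation \eqref{bike} describes a bicycle of length $1/c$ whose front wheel follows $\dO$. Thus $1/\cc(\Om)$ is the length of the longest bicycle that can return to its initial position after one lap, its frame having made one full turn. What is new in Theorem \ref{thplane} is the link with \eqref{evm}. For the bicycle, the area bound is the theorem of Levi and Tabachnikov \cite{LT} on Menzin's conjecture for convex curves, and we use their argument. The perimeter bound corresponds to a result of \cite{BHT}.

Two points remain open. For nonconvex domains we obtain convergence of the eigenfunctions only along subsequences, and we do not determine the best constant or the optimal shapes in Theorem \ref{thFK}.

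Here is a heuristic reason for the definition of $\cc(\Om)$. If $v=-\tau\nabla w$ with $|\nabla w|=1$, then $-\Delta+v\cdot\nabla$ is conjugate to $-\Delta+\tau^2/4+\tau\Delta w/2$, so one wants the minimum of $\Delta w$ to be large. In probabilistic terms, $\lambda_v$ is the rate at which a diffusion with drift $-v$ is absorbed at $\dO$. A particle can survive by staying near one point against the flow. This costs $\tau^2/4$ per unit time wherever it is done, plus a term proportional to the divergence of the flow. The divergence decreases along the flow lines, so the survivors stay close to $\dO$, and the best flow leaves them no preferred place there. This is \eqref{front}. The point $x_\Om$ is the one farthest upstream. It depends on the whole boundary, whereas the center of an inscribed ball is fixed by a few contact points.

The proofs start from the equation for $-\frac2\tau\ln\pt$. It is an ergodic problem with boundary blow-up, as in \cite{LL}, but its Hamiltonian is not convex. Theorem \ref{thgeneral} follows by compactness. The main difficulty in \eqref{front} is that ellipticity degenerates as $|\nabla_Tg|\to1$. We show that any solution is the trace of the limit of $-\frac2\tau\ln\pt$. Since $\pt$ is log-concave, this gives $M_g\ge0$, from which we derive the missing gradient bound. The uniqueness of $x_\Om$ rests on a constant rank argument in the spirit of \cite{CF}. Theorem \ref{ththree} is proved with perturbed test functions \cite{Evans} in a layer of width $\tau^{-1/3}$, and the lower bound in Theorem \ref{thFK} with the Alexandrov--Bakelman--Pucci method (see \cite{GT,Cabre}).

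Section \ref{prel} collects preliminary facts, and Section \ref{secconv} proves Theorem \ref{thgeneral}. Problem \eqref{front} is solved in Section \ref{secfront}. In Section \ref{secmax} we finish the proof of Theorem \ref{thconvex} and prove Theorem \ref{thgeneric}. Sections \ref{seclayer}, \ref{secFK} and \ref{secplane} contain the proofs of Theorems \ref{ththree}, \ref{thFK} and \ref{thplane}.

\section{Preliminary properties of $\lb(\tau)$ and $\cc(\Om)$}\label{prel}

We use throughout the variables $\e$, $u_\e$, $c_\e$ defined by
\begin{equation}\label{change}
\e=\frac2\tau,\qquad u_\e=-\e\ln\pt,\qquad\lb(\tau)=\frac1{\e^2}+\frac{c_\e}\e,
\end{equation}
and the operator
\[
N_\e[w]:=\Delta w-\frac1\e\big(|\nabla w|-1\big)^2 .
\]
Problem \eqref{evm}, the $C^1(\ol\Om)$ regularity of $\pt$ and the Hopf lemma give, for each $\e>0$,
\begin{equation}\label{equ}
N_\e[u_\e]=c_\e\ \text{ in }\Om,\qquad\min_\Om u_\e=0,\qquad u_\e+\e\ln d\in L^\infty(\Om).
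\end{equation}
If $w$ is of class $C^2$ near $x\in\Om$, then
\begin{equation}\label{touch}
\begin{aligned}
u_\e-w\text{ has a local maximum at }x\ &\Longrightarrow\ c_\e\le N_\e[w](x),\\
u_\e-w\text{ has a local minimum at }x\ &\Longrightarrow\ c_\e\ge N_\e[w](x).
\end{aligned}
\end{equation}

We first describe the functions of $\cA_c(\Om)$. It is classical that a one-sided bound on the Laplacian selects viscosity solutions \cite{Lions}, and part (i) below is a form of this fact.

\begin{lemma}\label{lemrays}
Let $\Om\in\cO$, $c\ge0$, $w\in\cA_c(\Om)$ and $x\in\Om$.
\begin{enumerate}
\item[\rm(i)] There is $y\in\dO$ with $[x,y)\subset\Om$ and $w(y)=w(x)+|y-x|$; we call $[x,y]$ a ray of $w$. Moreover, $w$ is locally semiconvex in $\Om$.
\item[\rm(ii)] One has $c\,d(x)\le n-1$. If a $C^2$ function $\phi$ touches $w$ from above at $x$, then
\[
|\nabla\phi(x)|=1\quad\text{and}\quad\Delta\phi(x)\ge c+\frac{c^2d(x)}{n-1}.
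\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<r<d(x)$ and $k>0$. In the weak sense, $\Delta e^{kw}\ge k^2e^{kw}$. The average of $e^{k\theta\cdot z}$ over $\theta\in\mathbb S^{n-1}$ is a radial solution $F_k(|z|)$ of $\Delta F=k^2F$, with $F_k(0)=1$. By comparison, $F_k(r)e^{kw(x)}\le\max_{\partial B_r(x)}e^{kw}$. Since $k^{-1}\ln F_k(r)\to r$ as $k\to+\infty$, and $w$ is $1$-Lipschitz on balls contained in $\Om$, we get $\max_{\partial B_r(x)}w=w(x)+r$.

So there is a unit vector $\omega$ with $w(x+t\omega)=w(x)+t$ for $0\le t\le r$. Suppose that the maximal segment with this property ends at $x'\in\Om$, and let $\omega'$ be a direction obtained in the same way at $x'$. For small $t>0$, $2t=w(x'+t\omega')-w(x'-t\omega)\le t|\omega+\omega'|$. Hence $\omega'=\omega$, which contradicts maximality. This gives the ray. It follows that $w=\max_{z\in\partial B}(w(z)-|\cdot-z|)$ in every ball $B\Subset\Om$, so $w$ is locally semiconvex.

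(ii) Let $\omega$ be the direction of a ray from $x$, let $\Pi$ be the orthogonal projection onto $\omega^\perp$, and let $0<r<d(x)$. As $w-c|\cdot|^2/(2n)$ is subharmonic, a $C^2$ function touching $w$ from above has Laplacian at least $c$ at the contact point. The function $w(x)+|\cdot-x|$ touches $w$ from above at $x+r\omega$. Hence $cr\le n-1$, and so $c\,d(x)\le n-1$.

Now take $\phi$ as in the statement. For small $z$ and small $t\ge0$ we have $\phi(x+z)\ge\phi(x)-|z|$ and $\phi(x+t\omega)\ge\phi(x)+t$. Thus $\nabla\phi(x)=\omega$ and $D^2\phi(x)\omega\cdot\omega\ge0$. For $s\in\R$, the function
\[
z\mapsto\phi(x+s\Pi z)+|r\omega+z-s\Pi z|
\]
touches $z\mapsto w(x+r\omega+z)$ from above at $z=0$. Therefore $s^2\Delta\phi(x)+(1-s)^2(n-1)/r\ge c$. Choosing $1-s=q:=cr/(n-1)<1$ gives $\Delta\phi(x)\ge c/(1-q)\ge c(1+q)$. It remains to let $r\to d(x)$.
\end{proof}

\begin{proposition}\label{proprel}
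Let $\Om\in\cO$ be contained in a ball of radius $R$.
\begin{enumerate}
\item[\rm(i)] One has $(n-1)/R\le\cc(\Om)\le(n-1)/\max_{\ol\Om}d$.
\item[\rm(ii)] The map $\e\mapsto c_\e$ is nondecreasing, and $c_\e\ge\cc(\Om)$ for all $\e>0$.
\item[\rm(iii)] If $\Om$ is convex, then $u_\e$ is convex.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), use the distance to the center of the ball and Lemma \ref{lemrays}(ii).

If $\e<\e'$, then $u_{\e'}-u_\e$ has a minimum in $\Om$ by \eqref{equ}. At that point $c_{\e'}\ge N_{\e'}[u_\e]\ge c_\e$. If $w\in\cA_c(\Om)$, then $u_\e-w$ also has a minimum in $\Om$. There $|\nabla u_\e|=1$ and $\Delta u_\e\ge c$ by Lemma \ref{lemrays}(ii), so $c_\e\ge c$. This proves (ii).

Statements such as (iii) go back to \cite{Korevaar}; we follow the method of \cite{ALL}. Let $u_*$ be the convex envelope of $u_\e$. Since $-\ln d$ is convex, $u_*\ge-\e\ln d-C$. Since $u_\e$ blows up on $\dO$, each $x\in\Om$ is a finite convex combination $\sum t_ix_i$ of points of $\Om$, with $t_i>0$ and $u_*(x)=\sum t_iu_\e(x_i)$. The function $z\mapsto\sum t_iu_\e(x_i+z-x)$ touches $u_*$ from above at $x$. So $u_*$ is differentiable at $x$, and its tangent plane touches $u_\e$ from below at each $x_i$. Consequently $\nabla u_\e(x_i)=\nabla u_*(x)$, and the $x_i$ stay in a compact subset of $\Om$ when $x$ does. It follows that $u_*\in C^{1,1}_{loc}(\Om)$ and $N_\e[u_*]\le c_\e$ a.e.

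The function $\psi=e^{-u_*/\e}$ thus satisfies $\psi\le C'd$ and
\[
-\Delta\psi+\vt\cdot\nabla\psi\le-\Delta\psi+\tau|\nabla\psi|\le\lb(\tau)\psi\quad\text{a.e. in }\Om .
\]
Let $k=\sup_\Om\psi/\pt<+\infty$. Then $k\pt-\psi$ is a nonnegative supersolution for $-\Delta+\vt\cdot\nabla$. If it were not identically zero, the strong maximum principle and the Hopf lemma would bound it below by a positive multiple of $d$, against the choice of $k$. Hence $u_\e-u_*$ is constant.
\end{proof}

\section{Local uniform convergence}\label{secconv}

In this section $\Om\in\cO$ is arbitrary. The point is that subharmonicity allows us to pass to the limit in the nonconvex constraint $|\nabla w|=1$.

\begin{proof}[Proof of Theorem \ref{thgeneral}]
By Proposition \ref{proprel}, $0<\cc(\Om)<+\infty$, and $c_\e$ has a limit $c_0\ge\cc(\Om)$ as $\e\to0$. The function $\psi=\pt(\e\,\cdot)$ takes its values in $[0,1]$ and solves
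\[
-\Delta\psi+\e\vt(\e\,\cdot)\cdot\nabla\psi=(1+\e c_\e)\psi\ \text{ in }\e^{-1}\Om,\qquad\psi=0\ \text{ on }\partial(\e^{-1}\Om).
\]
For small $\e$ the coefficients are uniformly bounded and the domains are uniformly of class $C^2$. The local $W^{2,p}$ estimates up to the boundary \cite[Chapter 9]{GT} give $|\nabla\psi|\le C$. Hence $d(x_\tau)\ge\rho\e$ for some $\rho>0$ independent of $\e$. The interior estimates and the Harnack inequality give $|\nabla\psi|\le C\psi$ at distance at least $\rho$ from the boundary. This means that $|\nabla u_\e|\le C$ in $\Om\setminus\Om^{\rho\e}$.

For small $\e$, the sets $\Om\setminus\Om^{\rho\e}$ are connected and uniformly of class $C^2$. The functions $u_\e$ are therefore uniformly Lipschitz on them, and $u_\e(x_\tau)=0$. Along a subsequence, there is a Lipschitz function $U\ge0$ on $\ol\Om$ such that $\sup_{\Om\setminus\Om^{\rho\e}}|u_\e-U|\to0$. In particular $U(x_\tau)\to0$ and $\min_{\ol\Om}U=0$. Since $\Delta u_\e\ge c_0$, we have $\Delta U\ge c_0$.

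Let $0\le\zeta\in C_c^\infty(\Om)$. By \eqref{equ},
\[
\frac1\e\int\zeta\,(|\nabla u_\e|-1)^2\le\int\zeta\,\Delta u_\e=-\int\nabla\zeta\cdot\nabla u_\e\le C .
\]
So $|\nabla u_\e|\to1$ in $L^2_{loc}$, and the positive functions $\Delta u_\e$ are bounded in $L^1_{loc}$. Therefore
\[
\int\zeta\,\nabla u_\e\cdot\nabla(u_\e-U)=-\int(u_\e-U)\big(\zeta\Delta u_\e+\nabla\zeta\cdot\nabla u_\e\big)\to0 .
\]
Together with weak convergence, this shows that $\nabla u_\e\to\nabla U$ in $L^2_{loc}$. Thus $|\nabla U|=1$ a.e.\ and $U\in\cA_{c_0}(\Om)$. We conclude that $c_0=\cc(\Om)$ and that $U$ is an extremal. The expansion of $\lb(\tau)$ follows from \eqref{change}. Finally, the unit fields $\vt/\tau=-\nabla u_\e/|\nabla u_\e|$ converge to $-\nabla U$ in measure, hence in $L^2(\Om)$.
\end{proof}

\begin{remark}
If $\Om=B_R\setminus\ol{B_r}$, then $\pt$ is radial by uniqueness. Any limit $U=U(\rho)$, $\rho=|x|$, has $|U'|=1$ and $\rho^{n-1}U'$ nondecreasing, which forces $U=|x|-r$. So $\cc(\Om)=(n-1)/R$ whatever the size of the hole, and the maximum points of $\pt$ approach the inner sphere.
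\end{remark}

\section{The limit problem in convex domains}\label{secfront}

Our goal here is part (i) of Theorem \ref{thconvex}, so we take $\Om\in\cK$. For a symmetric matrix $X$ and a point of $\dO$, let $X_T$ be the restriction of the quadratic form $X$ to the tangent space. If $f$ is twice differentiable at that point, then
\begin{equation}\label{hess}
\nabla_T^2f=(D^2f)_T-(\partial_\nu f)\,\II .
\end{equation}
If $\omega=p\pm\sigma\nu$ is a unit vector with $p$ tangent and $\sigma>0$, then expanding $X(\omega-p)\cdot(\omega-p)$ gives
\begin{equation}\label{trace}
\Tr X=\Tr\Big[\Big(I+\frac{p\otimes p}{\sigma^2}\Big)X_T\Big]+\frac{X\omega\cdot(\omega-2p)}{\sigma^2}.
\end{equation}
The last term vanishes for solutions of the eikonal equation. Indeed, let $w$ be $1$-Lipschitz near $x$, with a second order Taylor expansion at $x$, and suppose that $\omega=\nabla w(x)$ is a unit vector. Expanding $w(x+tz+t\omega)-w(x+tz)\le t$ to order $t^2$, for every $z\in\R^n$, we find
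\begin{equation}\label{kernel}
D^2w(x)\,\nabla w(x)=0 .
\end{equation}
For $\gamma\in C^2(\dO)$ with $|\nabla_T\gamma|<1$, we write
\[
\omega_\gamma=\nabla_T\gamma+\sigma_\gamma\nu,\qquad E\gamma(x)=\max_{y\in\dO}\big(\gamma(y)-|x-y|\big).
\]
If $x\in\Om$ and $y$ attains this maximum, then $(y-x)/|y-x|$ has tangential part $\nabla_T\gamma(y)$, and its normal part is positive by convexity. So it equals $\omega_\gamma(y)$.

\begin{lemma}\label{lemtrace}
Let $c\ge0$ and $\gamma\in C^2(\dO)$ with $|\nabla_T\gamma|<1$.
\begin{enumerate}
\item[\rm(i)] If $w\in\cA_c(\Om)$ and $w-\gamma$ attains its maximum over $\dO$ at $y$, then $H[\gamma](y)\ge c$.
\item[\rm(ii)] If $H[\gamma]\ge c$ on $\dO$, then $E\gamma\in\cA_c(\Om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts on semiconvex functions \cite[Appendix]{CIL}. They have a second order Taylor expansion a.e.\ (Alexandrov's theorem). Near a strict local maximum, the local maximum points of their small linear perturbations fill a set of positive measure (Jensen's lemma). Recall also that their distributional Laplacian is the pointwise one plus a nonnegative singular measure.

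(i) The argument is local, and after adding $|\cdot-y|^4$ to $\gamma$ near $y$ we may assume that the maximum is strict. Call a point of $\Om$ good if $w$ has a second order expansion there, with $|\nabla w|=1$ and $\Tr D^2w\ge c$. By Lemma \ref{lemrays}(i), almost every point is good.

Let $S$ be a small closed neighborhood of $y$ in $\dO$ and put $w_t=w(\cdot-t\nu(y))$. For small $t>0$ we have $S-t\nu(y)\subset\Om$, and $w_t$ is semiconvex in local coordinates on $S$. Also $w_t\to w$ uniformly on $S$. By Fubini's theorem, along a suitable sequence $t\to0$, almost every point of $S-t\nu(y)$ is good. Jensen's lemma then provides $y_t\to y$ and $\gamma_t\to\gamma$ in $C^2(S)$ such that $w_t-\gamma_t$ has a local maximum on $S$ at $y_t$, and $y_t-t\nu(y)$ is good.

At $y_t$ we have $\nabla_Tw_t=\nabla_T\gamma_t$, so $\partial_\nu w_t=\pm\sigma_{\gamma_t}$. By \eqref{hess} and $\II\ge0$,
\[
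M_{\gamma_t}\ge(D^2w_t)_T+(\sigma_{\gamma_t}-\partial_\nu w_t)\II\ge(D^2w_t)_T .
\]
Now \eqref{trace} and \eqref{kernel} give $H[\gamma_t](y_t)\ge\Tr D^2w_t(y_t)\ge c$, and we let $t\to0$.

(ii) The function $w=E\gamma$ is $1$-Lipschitz and locally semiconvex in $\Om$. Let $x\in\Om$ be a point where it has a second order expansion, and let $y$ attain the maximum. Then $\nabla w(x)=(y-x)/|y-x|=\omega_\gamma(y)$. The function $y'\mapsto w(y'+x-y)-\gamma(y')$ on $\dO$ is at least $-|x-y|$, with equality at $y$. By \eqref{hess}, $(D^2w(x))_T\ge M_\gamma(y)$. Hence $\Tr D^2w(x)\ge H[\gamma](y)\ge c$ by \eqref{trace} and \eqref{kernel}.
\end{proof}

\begin{lemma}\label{lemunique}
Suppose that $(g,c)$ solves \eqref{front}. Then $c=\cc(\Om)$, the domain has a unique extremal $U$, and $U$ is convex. After adding a constant to $g$, one has $U=g$ on $\dO$ and $U=Eg$ in $\Om$.
\end{lemma}

\begin{proof}
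Let $U$ be any extremal; one exists by Theorem \ref{thgeneral}. Part (i) of Lemma \ref{lemtrace} gives $c\ge\cc(\Om)>0$, and then part (ii) gives $c\le\cc(\Om)$.

Let $Z$ be the set of maximum points of $U-g$ on $\dO$, and suppose that $Z\ne\dO$. There is a smooth function which is negative on $Z$ and has zero mean for $\mu$. By \eqref{fredholm}, some smooth $\eta$ satisfies $L\eta<0$ on a closed neighborhood $Z'$ of $Z$. For small $t>0$ we then have $H[g+t\eta]<c$ on $Z'$, while $U-g-t\eta$ attains its maximum in $Z'$. This contradicts Lemma \ref{lemtrace}(i). So $U-g$ is constant on $\dO$.

Since $\Om$ is convex, $U$ is $1$-Lipschitz, and Lemma \ref{lemrays}(i) gives $U(x)=\max_{y\in\dO}(U(y)-|x-y|)$. Thus $U-Eg$ is constant, and the condition $\min U=0$ determines $U$. By Theorem \ref{thgeneral}, $u_\e\to U$. So $U$ is convex by Proposition \ref{proprel}(iii).
\end{proof}

For smooth $\gamma$ with $|\nabla_T\gamma|<1$, the method of characteristics gives a smooth solution $\Gamma$ of $|\nabla\Gamma|=1$ in a two-sided neighborhood of $\dO$:
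\begin{equation}\label{charac}
\Gamma(y+s\omega_\gamma(y))=\gamma(y)+s,\qquad\nabla\Gamma(y+s\omega_\gamma(y))=\omega_\gamma(y)\qquad(y\in\dO,\ |s|\text{ small}).
\end{equation}
By \eqref{hess}--\eqref{kernel},
\begin{equation}\label{meaning}
(D^2\Gamma)_T=M_\gamma\quad\text{and}\quad\Delta\Gamma=H[\gamma]\qquad\text{on }\dO .
\end{equation}
Suppose moreover that $\gamma$ has Lipschitz constant $\ell<1$ for the Euclidean distance. If $y$ attains the maximum in $E\gamma(x)$, comparison with a boundary point nearest to $x$ gives $|x-y|\le2d(x)/(1-\ell)$. Since $x=y-|x-y|\omega_\gamma(y)$, we deduce that
\begin{equation}\label{collar}
E\gamma=\Gamma\quad\text{in }\ol{\Om^\delta}
\end{equation}
for some $\delta>0$, which can be kept fixed under $C^2$-small perturbations of $\gamma$.

From now on, a solution $g$ of \eqref{front} is normalized as in Lemma \ref{lemunique}. We write $\sigma$, $A$, $M$, $\omega$ for $\sigma_g$, $A_g$, $M_g$, $\omega_g$.

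\begin{lemma}\label{lemapriori}
Suppose that $(g,c)$ solves \eqref{front}. Then the Euclidean Lipschitz constant of $g$ is less than $1$, so that \eqref{collar} holds for $U=Eg$. Moreover,
\[
0\le M\le cI\quad\text{and}\quad\sigma\ge e^{-c\diam\Om}\qquad\text{on }\dO .
\]
\end{lemma}

\begin{proof}
The function $g=U|_{\dO}$ is $1$-Lipschitz and $|\nabla_Tg|<1$. By compactness, the first claim follows if we exclude $g(y')-g(y)=|y'-y|=:r>0$. In that case the function $(z,z')\mapsto g(z')-g(z)-|z'-z|$ on $\dO\times\dO$ has a maximum at $(y,y')$. Let $\theta=(y'-y)/r$ and let $\Pi$ be the orthogonal projection onto $\theta^\perp$. The first order conditions and the convexity of $\Om$ give
\[
\theta=\nabla_Tg(y')+\sigma(y')\nu(y')=\nabla_Tg(y)-\sigma(y)\nu(y).
\]
The second order condition, for tangent vectors $\xi$ at $y$ and $\xi'$ at $y'$, reads
\[
M(y')\xi'\cdot\xi'-M(y)\xi\cdot\xi+2\sigma(y)\,\II(y)\xi\cdot\xi\le\frac{|\Pi(\xi'-\xi)|^2}r .
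\]
The map $\Pi$ sends each of the two tangent spaces onto $\theta^\perp$, and $|\Pi\xi|^2=A^{-1}\xi\cdot\xi$. Choose $\xi_1,\dots,\xi_{n-1}$ so that the $\Pi\xi_i$ are orthonormal; then $\sum_iM(y)\xi_i\cdot\xi_i=\Tr(AM)(y)=c$. Choose $\xi_i'$ with $\Pi\xi_i'=(1+s)\Pi\xi_i$. Summing over $i$, we get $(1+s)^2c-c\le(n-1)s^2/r$. This fails for small $s>0$, because $c>0$.

So $U$ is smooth near $\dO$, and $M=(D^2U)_T\ge0$ since $U$ is convex. As $A\ge I$, we have $\Tr M\le c$. Put $p=\nabla_Tg$. Where $p\ne0$,
\[
c=\Tr M+\frac{Mp\cdot p}{\sigma^2}\ge\Big(\frac1{|p|^2}+\frac1{\sigma^2}\Big)Mp\cdot p=\frac{Mp\cdot p}{\sigma^2|p|^2}.
\]
Differentiating $\sigma^2=1-|p|^2$ gives $\sigma\nabla_T\sigma=-Mp+\sigma\,\II p$. Hence $p\cdot\nabla_T\ln\sigma\ge-c|p|^2$ on $\dO$. Let $c'>c$. At a minimum point of $\ln\sigma+c'g$ we obtain $0\ge(c'-c)|p|^2$, so $\sigma=1$ there. It follows that $\ln\sigma\ge-c'(\max g-\min g)\ge-c'\diam\Om$ everywhere, and we let $c'\to c$.
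\end{proof}

\begin{proof}[Proof of Theorem \ref{thconvex}{\rm(i)}]
In view of Lemmas \ref{lemunique} and \ref{lemapriori} and of \eqref{meaning}, only existence remains. Assume that $0\in\Om$, let $j$ be the gauge function of $\Om$, and set
\[
\Om_t=\big\{x:\ (1-t)|x|+t\,j(x)<1\big\}\in\cK,\qquad0\le t\le1 .
\]
We identify each $\dO_t$ with $\mathbb S^{n-1}$ by radial projection. Let $J$ be the set of $t$ for which \eqref{front} is solvable on $\dO_t$. Then $0\in J$, with $g=0$ and $c=n-1$.

At a solution, the map $(\eta,k)\mapsto L\eta-k$ is an isomorphism from $(C^{2,1/2}/\R)\times\R$ onto $C^{0,1/2}$, by the Fredholm alternative. The implicit function theorem and elliptic regularity show that $J$ is open.

For $t\in J$, the constants $c=\cc(\Om_t)$ are uniformly bounded by Proposition \ref{proprel}(i). By Lemma \ref{lemapriori}, the solutions are bounded in $C^2$ and $\sigma$ is bounded away from zero. The equation $\Tr(A\nabla_T^2g)=c-\sigma\Tr(A\,\II)$ is therefore uniformly elliptic, with uniformly Lipschitz coefficients and right-hand side. The Schauder estimates then bound $g$ in every $C^k$. So $J$ is closed, and $1\in J$.
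\end{proof}

The tangent planes of $U$ at boundary points lie below $U$, and every point of $\Om$ lies on a ray. We therefore also have
\begin{equation}\label{affine}
U(x)=\max_{y\in\dO}\big(g(y)+\omega(y)\cdot(x-y)\big),\qquad x\in\ol\Om .
\end{equation}
Applying $\Delta$ to $|\nabla U|^2=1$ gives $\nabla U\cdot\nabla\Delta U=-|D^2U|^2$ near $\dO$. Since $\Delta U$ is a positive constant on $\dO$, it follows that
\begin{equation}\label{beta}
\beta:=-\partial_\nu\Delta U=\frac{|D^2U|^2}\sigma>0\quad\text{on }\dO .
\end{equation}

\section{Location of maxima}\label{secmax}

We keep the notation of Section \ref{secfront}. To show that $U$ has only one minimum point, we need strict convexity across the rays. It holds even if $\dO$ has flat pieces.

\begin{lemma}\label{lemrank}
The form $M$ is positive definite at every point of $\dO$.
\end{lemma}

\begin{proof}
Let $\varrho\ge0$ be the least eigenvalue of $M=(D^2U)_T$. Fix $y\in\dO$ and a unit eigenvector $\xi$ for $\varrho(y)$, regarded as a constant vector of $\R^n$. Put $f=D^2U\xi\cdot\xi$. The constants $C$ below do not depend on $y$ or $\xi$.

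At $y$, the vector $D^2U\xi$ has tangential part $\varrho\xi$ and is orthogonal to $\omega$. Hence $|D^2U\xi|\le C\varrho$ there. Differentiating $|\nabla U|^2=1$ twice gives $\nabla U\cdot\nabla f=-|D^2U\xi|^2$. This identity and its gradient yield
\[
|\nabla f|+|D^2f\,\omega|\le C(\varrho+|\nabla_Tf|)\quad\text{at }y .
\]
Since $\Delta U$ is constant on $\dO$, formulas \eqref{hess} and \eqref{beta} give $\Delta f(y)=D^2(\Delta U)\xi\cdot\xi=-\beta\,\II\xi\cdot\xi\le0$. By \eqref{hess} and \eqref{trace}, and because $f(y)=\varrho(y)$,
\begin{equation}\label{superf}
\Tr(A\nabla_T^2f)\le C(f+|\nabla_Tf|)\quad\text{at }y .
\end{equation}
The field $\tilde\xi=\xi-(\xi\cdot\nu)\omega/\sigma$ is tangent to $\dO$ and equals $\xi$ at $y$. Since $D^2U\omega=0$, we have $f=M\tilde\xi\cdot\tilde\xi$ on $\dO$. So $f/|\tilde\xi|^2$ touches $\varrho$ from above at $y$, and it satisfies \eqref{superf} with a larger $C$. Thus $\Tr(A\nabla_T^2\varrho)\le C(\varrho+|\nabla_T\varrho|)$ on $\dO$ in the viscosity sense. By the strong maximum principle (see \cite{BD}), either $\varrho>0$ everywhere or $\varrho\equiv0$.

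The map $\omega:\dO\to\mathbb S^{n-1}$ is homotopic to $\nu$, since $\omega\cdot\nu>0$. It is therefore onto, and by Sard's theorem it has a regular point. At that point $D^2U\ge0$ is injective on the tangent space, so $\varrho>0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconvex}{\rm(ii)} and {\rm(iii)}]
The zeros of $U$ lie in $\Om$, because $\partial_\nu U>0$. Suppose that $x_1\ne x_2$ are two of them. Let $x$ be their midpoint and let $[x,y]$ be a ray. The affine function $l=g(y)+\omega(y)\cdot(\cdot-y)$ satisfies $l\le U$ and $l(x)=U(x)=0$. Hence $l(x_1)=l(x_2)=0$, and $U=l$ on the triangle with vertices $x_1,x_2,y$. This triangle is nondegenerate since $l(y)>0$. So $D^2U(y)\ge0$ vanishes on a two-dimensional subspace, which contains a nonzero tangent vector. This contradicts Lemma \ref{lemrank}, and (ii) is proved.

As the extremal is unique, Theorem \ref{thgeneral} shows that $u_\e\to U$ locally uniformly and that $x_\tau\to x_\Om$. The $u_\e$ are convex, so their gradients converge wherever $U$ is differentiable; at such points $|\nabla U|=1$ by Lemma \ref{lemrays}(i). For fixed small $r>0$ and small $\e$, convexity also gives $u_\e\ge\min_{\partial B_r(x_\Om)}u_\e\ge\frac12\min_{\partial B_r(x_\Om)}U>0$ in $\Om\setminus B_r(x_\Om)$. This proves (iii).
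\end{proof}

\begin{proof}[Proof of Theorem \ref{thgeneric}]
Let $\Om_k\to\Om$ in $\cK_+$. The function $\cc$ is nonincreasing for inclusion and homogeneous of degree $-1$ under dilations, so $\cc(\Om_k)\to\cc(\Om)$. The extremals of the $\Om_k$ are convex and $1$-Lipschitz. Along a subsequence they converge, their gradients converge a.e., and so the limit is the extremal of $\Om$. Hence $x_{\Om_k}\to x_\Om$, which proves openness.

For density, fix $\Om\in\cK_+$ and put $x_0=x_\Om$. We shall deform $\Om$ without moving $x_0$. Since $x_0$ minimizes $U$, there are finitely many points $y_1,\dots,y_N$ attaining the maximum in \eqref{affine} at $x_0$ such that $0$ lies in the convex hull of the $\omega(y_i)$. Let $y_0\in\dO$ be a point nearest to $x_0$. Choose $r<d(x_0)/2$ so small that $\ol{B_r(y_0)}$ contains no $y_i$ different from $y_0$. Take a smooth $\eta\ge0$ on $\dO$, supported in $B_r(y_0)$ and equal to $|\cdot-y_0|^2$ near $y_0$. Both $\eta$ and $\nabla_T\eta$ vanish at $y_0,\dots,y_N$.

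For small $t\ge0$, let $\Gamma_t$ be the solution \eqref{charac} with data $g-t\eta$. By \eqref{beta} and the implicit function theorem, the equation $\Delta\Gamma_t=c$ defines a normal graph over $\dO$. It bounds a domain $\Om_t\in\cK_+$, and $\Om_t\to\Om$ in $C^\infty$ as $t\to0$. By \eqref{meaning}, $\dO_t$ coincides with $\dO$ outside $B_{2r}(y_0)$.

By \eqref{meaning} applied to $\Om_t$, the trace of $\Gamma_t$ on $\dO_t$ solves \eqref{front}. Up to a constant, the extremal of $\Om_t$ is therefore
\[
V_t(x)=\max_{z\in\dO_t}\big(\Gamma_t(z)-|x-z|\big)=\max_{z\in\dO_t}\big(\Gamma_t(z)+\nabla\Gamma_t(z)\cdot(x-z)\big).
\]
For $1\le i\le N$, the characteristic through $y_i$ and the values of $\Gamma_t$ on it do not depend on $t$, and this characteristic meets $\dO_t$. The second formula thus gives $V_t(x)\ge\max_i\omega(y_i)\cdot(x-x_0)\ge0$. On the other hand, $\partial_t\Gamma_t$ is constant along characteristics and equals $-\eta$ on $\dO$, so $\Gamma_t\le\Gamma_0$. For $z=y+s\omega(y)$ with $y\in\dO$ and $|s|$ small,
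\[
\Gamma_0(z)-|x_0-z|\le g(y)+s+\omega(y)\cdot(x_0-z)=g(y)+\omega(y)\cdot(x_0-y)\le U(x_0)=0 .
\]
The first formula now gives $V_t(x_0)\le0$. Hence $x_{\Om_t}=x_0$.

Finally, for small $t>0$ we have $\Delta\Gamma_t(y_0)=H[g-t\eta](y_0)=c-2t\Tr A(y_0)<c$. By \eqref{beta}, $y_0\notin\ol{\Om_t}$. So $\dO_t$ is closer to $x_0$ than $\dO$ is, and all its points nearest to $x_0$ lie in $B_{2r}(y_0)$. Each such point $z$ satisfies $(z-x_0)\cdot(y_0-x_0)>0$. Moving $x_0$ slightly in the direction $x_0-y_0$ therefore increases its distance to $\dO_t$. Thus $x_{\Om_t}$ does not maximize that distance.
\end{proof}

\section{The layer near the boundary}\label{seclayer}

We now prove Theorem \ref{ththree}, with the notation of Section \ref{secfront}. The test functions are built from the following modifications of $-\ln\Ai(s-a_1)$.

\begin{lemma}\label{lemairy}
{\rm(i)} If $0<a<a_1$, there is $\phi\in C^\infty([0,+\infty))$, vanishing for large $s$, such that $\phi''-\phi'^2+s\ge a$.

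{\rm(ii)} If $a>a_1$, there are $\Lambda>1$ and $\phi\in C^\infty((0,+\infty))$ such that $\phi''-\phi'^2+s\le a$, with $\phi'(s)=-\Lambda/s$ for small $s$ and $\phi'(s)=\Lambda s^2$ for large $s$.
\end{lemma}

\begin{proof}
(i) For $\phi=-\ln\psi$, the inequality reads $-\psi''+(s-a)\psi\ge0$. Let $a<a'<a_1$, so that $\psi_0(s)=\Ai(s-a')$ is positive on $[0,+\infty)$. For $\psi=1+\Lambda\psi_0$, the left-hand side is $s-a+\Lambda(a'-a)\psi_0$, which is at least $1$ if $\Lambda$ is large. As $\psi_0$ and its derivatives decay exponentially, we can cut off $\psi_0$ far away and keep the inequality.

(ii) The number $a_1$ is the first Dirichlet eigenvalue of $-\partial_s^2+s$ on $(0,+\infty)$. So on some interval $(s_0,s_1)$, with $0<s_0<s_1<+\infty$, the first eigenvalue $a'$ is less than $a$. Let $\psi>0$ be the eigenfunction. Then $q=-\psi'/\psi$ solves $q'-q^2+s=a'$ and runs from $-\infty$ to $+\infty$. For large $\Lambda$, the functions $-\Lambda/s$ on $(0,s_1]$ and $\Lambda s^2$ on $[s_0,+\infty)$ satisfy $q'-q^2+s\le0$. Let $\phi'$ follow $-\Lambda/s$ until it meets $q$, then $q$ until it meets $\Lambda s^2$, and then $\Lambda s^2$. Since $a'<a$, the two corners can be smoothed.
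\end{proof}

\begin{proof}[Proof of Theorem \ref{ththree}]
Set $c=\cc(\Om)$ and $h=\e^{1/3}$. With $\beta$ as in \eqref{beta}, define on $\dO$
\[
k=(\beta\sigma^2)^{1/3},\qquad b=\frac{k^2}{\sigma^2}=\frac\beta k=\Big(\frac{|D^2U|}\sigma\Big)^{4/3},\qquad\text{and}\qquad\ol b=\int_{\dO}b\,d\mu .
\]
We extend $\sigma,\beta,k,b$ near $\dO$ so that they are constant along the normals. By \eqref{change}, we must show that $(c_\e-c)/h\to a_1\ol b$.

Fix $a>0$ with $a\ne a_1$, and take $\phi$ from Lemma \ref{lemairy}. By \eqref{fredholm}, there is a smooth $\eta$ with $L\eta=\ol b-b$. Put $g_h=g+ah\eta$ and $U_h=Eg_h$, so that
\[
H[g_h]=c+ah(\ol b-b)+O(h^2).
\]
By Lemma \ref{lemapriori} and \eqref{collar}, $U_h$ is smooth in a fixed set $\ol{\Om^{\delta_0}}$ for small $h$, and depends smoothly on $h$ there. In this set, \eqref{meaning} and \eqref{beta} give
\begin{equation}\label{Uh}
\Delta U_h=c+ah(\ol b-b)+\beta d+O(h^2+d^2),\qquad\nabla U_h\cdot\nabla d=-\sigma+O(h+d).
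\end{equation}
Our test function is
\[
w=U_h+Q,\qquad Q=\frac\e{\sigma^2}\,\phi(s),\qquad s=kz,\qquad z=\frac dh .
\]
When $z$ stays in a compact subset of the interval where $\phi$ is defined,
\[
\nabla Q=\frac{h^2k}{\sigma^2}\,\phi'(s)\nabla d+O(h^3),\qquad\Delta Q=hb\,\phi''(s)+O(h^2).
\]
Thus $|\nabla w|-1=-h^2k\phi'(s)/\sigma+O(h^3)$. Since $\beta d=hbs$, we obtain in this range
\begin{equation}\label{expansion}
N_\e[w]=c+ah\ol b+hb\,\big(\phi''-\phi'^2+s-a\big)+O(h^2).
\end{equation}

\emph{Lower bound.} Let $a<a_1$. Then $Q$ vanishes for $z\ge Z$ if $Z$ is large, and we extend it by zero. The function $u_\e-w$ attains its minimum at some $x\in\Om$. By Lemma \ref{lemtrace}(ii), $U_h\in\cA_{c-Ch}(\Om)$, with $C$ independent of $Z$. If $d(x)>Zh$, Lemma \ref{lemrays}(ii) gives
\[
c_\e=\Delta u_\e(x)\ge c-Ch+\frac{(c-Ch)^2}{n-1}\,Zh\ge c+ah\ol b
\]
for small $h$, provided $Z$ was fixed large enough. If $d(x)\le Zh$, then \eqref{touch} and \eqref{expansion} give $c_\e\ge c+ah\ol b+O(h^2)$. Hence $\liminf_{\e\to0}(c_\e-c)/h\ge a\ol b$.

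\emph{Upper bound.} Let $a>a_1$. We claim that, for some fixed $\delta\in(0,\delta_0)$ and all small $h$,
\begin{equation}\label{superw}
N_\e[w]\le c+ah\ol b+O(h^2)\quad\text{in }\Om^\delta .
\end{equation}
For small $z$, $Q$ is the sum of $-\Lambda\e\sigma^{-2}\ln z$ and of $\e$ times a fixed smooth function. Hence, uniformly for small $z$,
\[
|\nabla w|-1\ge\nabla U_h\cdot\nabla Q=\frac{\Lambda\e}{\sigma d}\,(1+O(h)),\qquad\Delta Q=\frac{\Lambda\e}{\sigma^2d^2}\,(1+O(h)).
\]
It follows that $N_\e[w]\le c+Ch-(\Lambda^2-\Lambda-Ch)\,h/(\sigma z)^2$. This is at most $c$ for $z\le z_0$, if $z_0>0$ is fixed small enough.

For $z\ge Z$ with $Z\ge1$ large, $Q$ is the sum of $\Lambda\beta d^3/3$ and of $\e$ times a fixed smooth function. Here $h\le d$, so \eqref{Uh} gives
\[
|\nabla w|-1=-\Lambda\beta\sigma d^2+O(d^3),\qquad\Delta w=c+O(d),
\]
with constants independent of $Z$. If $\delta$ is fixed small enough, then $N_\e[w]\le c+d\,(C-z^3/C)$ for $Zh\le d\le\delta$. This is at most $c$ if $Z$ is fixed large enough. In the remaining range $z_0\le z\le Z$ we use \eqref{expansion}. This proves \eqref{superw}.

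It remains to continue $w$ inside $\Om$. The formula $U=Eg$ extends $U$ to a $1$-Lipschitz function on $\R^n$. Mollifying $(1-t)U+t(1+\max_{\ol\Om}U)$ for a small $t>0$, we get a smooth function $G$, independent of $h$, such that
\[
|\nabla G|\le1-t\quad\text{and}\quad U<G<U+\frac{\Lambda\delta^3}3\min_{\dO}\beta\qquad\text{in }\ol\Om .
\]
Then $N_\e[G]\le C-t^2/\e<c$ for small $\e$. As $h\to0$, $w$ tends to $U+\Lambda\beta d^3/3$ locally uniformly in $\Om^{\delta_0}$. So there is $\delta'\in(0,\delta)$ such that, for small $h$, $w<G$ on $\{d=\delta'\}$ and $w>G$ on $\{d=\delta\}$. Define
\[
W=w\ \text{ in }\Om^{\delta'},\qquad W=\min(w,G)\ \text{ in }\Om^\delta\setminus\Om^{\delta'},\qquad W=G\ \text{ in }\Om\setminus\Om^\delta .
\]
Since $\Lambda\sigma^{-2}>1$, \eqref{equ} shows that $u_\e-W\to-\infty$ at $\dO$. Let $x$ be a maximum point of $u_\e-W$. Either $x$ is a local maximum point of $u_\e-G$, or $x\in\Om^\delta$ and it is a local maximum point of $u_\e-w$. In both cases \eqref{touch} gives $c_\e\le c+ah\ol b+O(h^2)$. Hence $\limsup_{\e\to0}(c_\e-c)/h\le a\ol b$.

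Letting $a\to a_1$ in the two bounds proves the theorem.
\end{proof}

\section{Optimization with respect to the domain}\label{secFK}

Both inequalities of Theorem \ref{thFK} come directly from \eqref{equ}. By \eqref{change}, they say that the infimum of $c_\e$ over domains of volume $m$ is comparable to $(\e/m^2)^{1/(2n-1)}$. All constants in this section depend only on $n$.

\begin{proof}[Proof of Theorem \ref{thFK}]
Let $\Om\in\cO$ with $|\Om|=m$, and put $F(p)=c_\e+(|p|-1)^2/\e$. This function is positive by Proposition \ref{proprel}. For every $p\in\R^n$, the function $u_\e(x)-p\cdot x$ has a minimum in $\Om$. So $\nabla u_\e$ maps the set $\Sigma=\{D^2u_\e\ge0\}$ onto $\R^n$. On $\Sigma$ we have $\det D^2u_\e\le(\Delta u_\e/n)^n=(F(\nabla u_\e)/n)^n$. The area formula gives
\[
\frac m{n^n}\ge\int_\Sigma\frac{\det D^2u_\e}{F(\nabla u_\e)^n}\ge\int_{\R^n}\frac{dp}{F(p)^n}\ge|\mathbb S^{n-1}|\int_0^{+\infty}\frac{ds}{(c_\e+s^2/\e)^n}=C_0\,\e^{1/2}c_\e^{1/2-n}.
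\]
This is the lower bound.

For the upper bound, let $0<c\le2/\e$ and $R=4(n-1)/c$. The equation
\[
q'=\frac c2+\frac{(|q|-1)^2}{2\e}
\]
has a solution which runs from $-\infty$ to $+\infty$ on an interval $(R,R+\ell)$, where
\[
\ell=\int_\R\frac{2\,dq}{c+(|q|-1)^2/\e}\le4\pi\sqrt{\e/c}\le CR .
\]
The shell $\Om=B_{R+\ell}\setminus\ol{B_R}$ thus has volume at most $C_1\e^{1/2}c^{1/2-n}$. Let $w$ be a radial function in $\Om$ with radial derivative $q$. We have
\[
\frac{(n-1)|q|}{|x|}\le\frac c4\big(2+(|q|-1)^2\big)\le\frac c2+\frac{(|q|-1)^2}{2\e},
\]
so $N_\e[w]\le c$. Near $\dO$, $|q|\sim2\e/d$ and $w\sim-2\e\ln d$. Hence $u_\e-w$ has a maximum in $\Om$, and $c_\e\le c$ by \eqref{touch}.

Now choose $c$ so that $C_1\e^{1/2}c^{1/2-n}=m$. Then $(c\e)^{n-1/2}=C_1\e^n/m$, so the condition $c\le2/\e$ holds as soon as $\tau m^{1/n}\ge C_2$. We enlarge the shell until its volume is $m$. This does not increase $\lb$, because each $\lambda_v$ is nonincreasing with respect to the domain \cite{BNV}. The upper bound follows when $\tau m^{1/n}\ge C_2$. When $1\le\tau m^{1/n}\le C_2$, it is given by the ball $B_r$ of volume $m$, since $\lb(B_r,\tau)=r^{-2}\lb(B_1,r\tau)\le Cm^{-2/n}$.

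Finally, Proposition \ref{proprel} gives $\lb(B_r,\tau)-\tau^2/4\ge(n-1)\tau/(2r)$. The ratio of this quantity to $(\tau^{n-1}/m)^{2/(2n-1)}$ is a constant multiple of $(\tau m^{1/n})^{1/(2n-1)}$. So the ball is not optimal when $\tau m^{1/n}$ is large.
\end{proof}

\section{The case of planar convex domains}\label{secplane}

When $n=2$, problem \eqref{front} becomes a first order equation for the angle between the rays and the normal.

\begin{proof}[Proof of Theorem \ref{thplane}]
Parametrize $\dO$ counterclockwise by arclength $s$. Let $(g,c)$ solve \eqref{front}, so that $c=\cc(\Om)$, and write $g'=\sin\alpha$ with $|\alpha|<\pi/2$. Then $\sigma=\cos\alpha$ and $H[g]=(\alpha'+\kappa)/\cos\alpha$. So $\alpha$ is a periodic solution of \eqref{bike}.

Let $\tilde\alpha$ be a periodic solution for some constant $\tilde c>0$. If $\cos\tilde\alpha(s_0)=0$, then the constant $\tilde\alpha(s_0)$ is a supersolution, as $\kappa\ge0$. Hence $\tilde\alpha\le\tilde\alpha(s_0)$ for $s\ge s_0$ and $\tilde\alpha\ge\tilde\alpha(s_0)$ for $s\le s_0$. By periodicity $\tilde\alpha$ is constant and $\kappa\equiv0$, which is absurd. Since $\tilde c\int_0^P\cos\tilde\alpha=2\pi$, we may therefore assume that $|\tilde\alpha|<\pi/2$. The cosine is concave on this interval, so $\cos\tilde\alpha-\cos\alpha\le-g'(\tilde\alpha-\alpha)$, and
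\[
\big(e^{cg}(\tilde\alpha-\alpha)\big)'\le(\tilde c-c)\,e^{cg}\cos\tilde\alpha .
\]
Integrating over a period gives $\tilde c\ge c$. This proves the first assertion.

Next, $2\pi=c\int_0^P\cos\alpha\le cP$. Equality forces $\alpha\equiv0$, hence $\kappa\equiv c$, and $\Om$ is a disk.

For the area bound we follow \cite[Section 4]{LT}. Write $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-\sin\theta,\cos\theta)$. Then $d\theta/ds=\alpha'+\kappa=c\cos\alpha>0$, so $\theta\in\R/2\pi\mathbb Z$ parametrizes $\dO$. Write the boundary point as $y=q\,\omega+p\,\omega^\perp$, with scalar functions $p,q$, and let a dot denote $d/d\theta$. We have
\[
\dot p+q=\dot y\cdot\omega^\perp=\frac1c,\qquad\dot q-p=\dot y\cdot\omega=\dot g .
\]
In particular $\int_0^{2\pi}p\,d\theta=0$. By Wirtinger's inequality,
\[
|\Om|=\frac12\int_0^{2\pi}\Big(\frac qc-p(\dot q-p)\Big)d\theta=\frac\pi{c^2}-\frac12\int_0^{2\pi}(\dot p^2-p^2)\,d\theta\le\frac\pi{c^2}.
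\]
Equality forces $\dot g=-\ddot p-p=0$, and again $\Om$ is a disk. Since $\cc(\Om^*)=\sqrt{\pi/|\Om|}$ by Proposition \ref{proprel}(i), the last assertion follows from Theorem \ref{thgeneral}.
\end{proof}

\begin{remark}
In the plane, $|D^2U|=c$ on $\dO$ and $L\eta=(e^{cg}\cos\alpha)^{-1}(e^{cg}\eta'/\cos\alpha)'$. So $d\mu$ is proportional to $e^{cg}\cos\alpha\,ds$, and the integral in Theorem \ref{ththree} equals
\[
c^{4/3}\int_0^Pe^{cg}(\cos\alpha)^{-1/3}\,ds\ \Big/\int_0^Pe^{cg}\cos\alpha\,ds .
\]
\end{remark}

\end{document}
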